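# Secure Network Function Computation for Linear Functions: Undecidability of the Capacity under Source Security

Claude

*Autonomous unpublished manuscript*

**Abstract.** In secure network function computation, a sink node in a directed acyclic network computes a function of messages generated at several source nodes. Under source security, a wiretapper who observes any $r$ edges must learn nothing about these messages. Guang, Bai and Yeung posed the problem of characterizing the secure computing capacity for linear functions over a finite field, whose capacity without security is the minimum cut capacity $C_{\min}$. We prove that this problem has no algorithmic solution. For every finite field and every fixed security level $r\ge r_p$, where $r_p$ depends only on the characteristic $p$, it is undecidable whether the secure computing capacity of the algebraic sum over a given network equals $C_{\min}$. More precisely, from an integer-valued set function $h$ we construct a network whose capacity equals $C_{\min}$ if and only if $h$ is almost entropic. The same holds when vanishing error and weak secrecy are allowed. Consequently, no computable rational-valued upper or lower bound is tight for all networks. The proof has two main parts. We first show that source security imposes prescribed rank conditions on every code of rate close to $C_{\min}$, linear or not. We then show that such rank conditions can force the decoding requirements of an arbitrary multi-source network coding problem.

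## I. Introduction

We consider the model of *secure network function computation* introduced by Guang, Bai and Yeung in a two-part paper [1], [2]. In a directed acyclic network $\mathcal N$, i) a sink node computes with zero error a target function $f$ of the messages generated at the source nodes; and ii) a wiretapper observes any set of at most $r$ edges. Part I [1] requires the observation to be independent of all the messages, which is called *source security*. Part II [2] protects only the value of $f$. Both parts take $f$ to be linear over a finite field, and this case reduces to the algebraic sum. The reason for this choice is that the capacity without security is then known: it is $C_{\min}$, the least minimum cut capacity between a source node and the sink node.

The central question is how much of this capacity survives the security requirement. For source security, [1] gives a cut-set upper bound and the lower bound $C_{\min}-r$, and [2] generalizes the code construction. Further upper bounds, and extensions to other target and security functions, are due to Xu, Chen and Ge [3] and to Zhou and Fu [4]. These works leave the capacity open in general. In this paper we show that it cannot be determined by any algorithm.

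With a single source node, the capacity is given by the theorem of Cai and Yeung [5]. Secure network coding is known to be hard when the wiretap sets are restricted or the capacities are unequal [6], [7]. It is also at least as hard as multiple unicast when intermediate nodes generate keys, as shown by Huang, Ho, Langberg and Kliewer [8]. Undecidability results for network coding and entropy were obtained by Li [9], Kühne and Yashfe [10], and Yashfe [11].

These hardness arguments do not carry over to the sum. Here the wiretap sets are unrestricted, and every node that generates a key is a source node, with enough capacity to the sink node to cancel in advance any linear interference caused by its key. So there is no evident way to make an intermediate node decode anything. Our main task is to find one. The contributions are organized as follows.

- In Section II, we present the model, the three known results that we use, and two auxiliary problems, called *decoding problems* and *rank problems*.
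- In Section III, we state the main theorem and derive its consequences. The question whether source security costs any rate contains the membership problem for the almost entropic cone. By Yashfe's theorem [11], it is undecidable.
- In Section IV, we reduce rank problems to secure computation of the sum. The converse uses the entropic polynomial Freiman–Ruzsa theorem of Gowers, Green, Manners and Tao [12] to extract linear maps from an arbitrary code.
- In Section V, we reduce decoding problems to rank problems. We arrange many copies of one gadget so that the total failure to decode is at most a fixed fraction of itself. The gadget uses a set system of Frankl–Wilson type [15], whose ranks over different fields were exploited by Alon [16] and by Lubetzky and Stav [17]. It also uses the non-Fano configuration of Dougherty, Freiling and Zeger [18].
- In Section VI, we conclude and list what remains open. The Appendix contains the passage from set functions to decoding problems, which follows Chan and Grant [14].

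## II. Preliminaries

### A. The Model and Its Secure Network Codes

A network $\mathcal N=(\mathcal G,S,\rho)$ consists of a finite directed acyclic graph $\mathcal G$, in which parallel edges are allowed, the set $S$ of its nodes without input edges, and a sink node $\rho$ reachable from every other node. We fix a finite field $\mathbb F_q$ of characteristic $p$ and let $f$ be the algebraic sum over $\mathbb F_q$. All entropies are taken to base $q$.

In an $(\ell,n)$ *secure network code*, each source node $\sigma$ holds $X_\sigma=(M_\sigma,K_\sigma)$. The message $M_\sigma$ is uniform on $\mathbb F_q^\ell$, the key $K_\sigma$ is uniform on a finite set, and all messages and keys are independent. Each edge $e$ carries a vector $Y_e\in\mathbb F_q^n$. This vector is a function of $X_\sigma$ if $e$ leaves the source node $\sigma$, and otherwise a function of the vectors entering the tail of $e$. The code is *admissible* if it satisfies:

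- **computability condition:** $\Sigma\triangleq\sum_{\sigma\in S}M_\sigma$ is a function of $Y_{\mathrm{In}(\rho)}$;
- **source-security condition:** $I(M_S;Y_W)=0$ for every set $W$ of at most $r$ edges.

The *secure computing capacity* $\widehat{\mathcal C}(\mathcal N,f,r)$ is the supremum of $\ell/n$ over admissible codes. The *weak capacity* $\widehat{\mathcal C}_{\rm w}(\mathcal N,f,r)$ is the supremum of $\lim \ell/n$ over sequences of codes with $n\to\infty$ such that

$$H(\Sigma\mid Y_{\mathrm{In}(\rho)})=o(n),\qquad I(M_S;Y_W)=o(n)\ \text{ whenever } |W|\le r. \tag{1}$$

With $C_{\min}=\min_{\sigma\in S}\mathrm{mincut}(\sigma,\rho)$, we have

$$\widehat{\mathcal C}(\mathcal N,f,r)\le \widehat{\mathcal C}_{\rm w}(\mathcal N,f,r)\le C_{\min}. \tag{2}$$

The first inequality follows by repeating a code. The second holds because, given the other source nodes, a cut separating $\rho$ from $\sigma$ determines $M_\sigma$ up to entropy $o(n)$.

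### B. Notation and Known Results

A *space* is a finite vector space over $\mathbb F_p$, and *linear* means $\mathbb F_p$-linear. We write $\dim T=\log_q|T|$, and the rank of a linear map is the dimension of its image in this sense. Along a sequence with $n\to\infty$, we write $a\approx b$ for $a-b=o(n)$, and $a\lesssim b$ for $a\le b+o(n)$. We often use the identity

$$H(X\mid Y,Z)=H(X\mid Z)+H(Y\mid X,Z)-H(Y\mid Z). \tag{3}$$

Let $[d]=\{1,\dots,d\}$. We denote by $\overline{\Gamma_d^*}$ the closure of the set of entropy functions $A\mapsto H(X_i:i\in A)$ on the subsets of $[d]$. It is a convex cone [19], whose members are called *almost entropic*.

**Fact 1** ([12, Theorem 1.3]). *There is a constant $C_p$ with the following property. For independent random variables $X,X'$ with values in a space, there is a subspace $T$ such that*
$$H(X+U_T)-\tfrac12H(X)-\tfrac12\dim T\le C_p\Big(H(X+X')-\tfrac12H(X)-\tfrac12H(X')\Big),$$
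*where $U_T$ is uniform on $T$ and independent of $X$.*

**Fact 2** (Chan and Yeung [13]). *If $h\in\overline{\Gamma_d^*}$, then there are a sequence of numbers $\nu\to\infty$ and, for each $\nu$, a finite group $G$ with subgroups $G_1,\dots,G_d$, such that $\log_q[G:G_A]=h(A)\nu+o(\nu)$ for every nonempty $A\subseteq[d]$. Here $G_A=\bigcap_{i\in A}G_i$.*

**Fact 3** (Yashfe [11, Theorem 1]). *No algorithm decides, given $d$ and an integer-valued function $h$ on the subsets of $[d]$, whether $h\in\overline{\Gamma_d^*}$.*

### C. Decoding Problems and Rank Problems

A *circuit* consists of a finite set $V$ of *inputs* and a finite sequence of *gates*. Each gate $y$ has a positive integer *size* $c_y$ and a set $\mathrm{Arg}(y)$ of inputs and earlier gates. Each input $v$ has size $c_v=1$. A *view* is a set of inputs and gates. It *depends on* its members and on everything reached from them by repeatedly passing to arguments. We use the same symbol for an input, gate or view and for its value.

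An $(N,n)$ *realization* lets the inputs take arbitrary values $x_v\in\mathbb F_q^N$, and makes each gate $y$ a function of its arguments with values in $\mathbb F_q^{c_yn}$. A sequence of realizations is *tight* if $N<n$, $N\to\infty$ and $N/n\to1$.

A *weak realization* consists, for infinitely many $n$, of spaces $T_v$, a random vector $x=(x_v)$ in $T=\bigoplus_{v\in V}T_v$, and a finitely valued random variable for each gate $y$, such that

$$\dim T_v\approx n,\qquad H(x)\approx\dim T,\qquad H(y)\lesssim c_yn,\qquad H(y\mid \mathrm{Arg}(y))\approx0 .$$

A **decoding problem** is a circuit with a nonempty list of *demands* $(D,b)$, where $D$ is a view and $b$ is an input.

- It is *solvable* if there is a tight sequence of realizations in which $b$ is a function of $D$ for every demand.
- It is *weakly solvable* if there is a weak realization with $H(b\mid D)\approx0$ for every demand.

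Any acyclic multi-source network coding problem with integer rates and capacities has this form, with one gate per edge.

A **rank problem** is a circuit with a set $J$ of *readers* and a nonempty list of *tests*. Each reader $j$ has a view $D_j$. A test is a triple $(R,C,\Phi)$, where $R\subseteq J$ and $C\subseteq V$ satisfy $|R|=|C|\ge1$, and $\Phi$ is a $0/1$ matrix indexed by $R\times C$ with no zero row. We call $|R|$ the *order* of the test. We require that each input $v$ have a reader $j(v)$ with view $\{v\}$ that occurs in no test.

- It is *solvable* if there are a tight sequence of realizations and matrices $G_{jv}\in\mathbb F_q^{N\times N}$ such that $G_jx\triangleq\sum_vG_{jv}x_v$ is a function of $D_j$ for each $j$, and the block matrix $(\Phi_{jv}G_{jv})_{j\in R,\,v\in C}$ is invertible for each test.
- It is *weakly solvable* if there are a weak realization, spaces $Z_j$ with $\dim Z_j\approx n$, and linear maps $G_{jv}:T_v\to Z_j$ such that $H(G_jx\mid D_j)\approx0$ for each $j$, and $(\Phi_{jv}G_{jv})_{j\in R,\,v\in C}$ has rank $\approx|R|n$ for each test.

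In both kinds of problems, we delete any gate on which no view of a demand or reader depends. Note that the gates may be nonlinear, and that a rank problem does not prescribe which linear function a reader computes.

## III. Undecidability of the Secure Computing Capacity

For a positive integer $m$, put $k=m^{p-1}+1$. Let $m$ be the least positive integer with $\binom m{p+1}\ge(k+1)(p+1)m+1$. It exists because the two sides have degrees $p+1$ and $p$ in $m$. We keep these values of $m$ and $k$, and define

$$r_p=(k+1)(p+1)m+1 .$$

For example, $p=2$ gives $m=23$, $k=24$ and $r_2=1726$.

**Theorem 1.** *Fix $\mathbb F_q$ and a security level $r\ge r_p$. From any nondecreasing integer-valued function $h$ on the subsets of $[d]$ with $h(\emptyset)=0<h([d])$, an algorithm constructs a network $\mathcal N$ for which the following are equivalent:*

1. *$h\in\overline{\Gamma_d^*}$;*
2. *$\widehat{\mathcal C}(\mathcal N,f,r)=C_{\min}$;*
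3. *$\widehat{\mathcal C}_{\rm w}(\mathcal N,f,r)=C_{\min}$.*

The theorem is the composition of three algorithmic reductions, proved in Section IV, Section V and the Appendix, respectively.

**Theorem 2.** *From a rank problem whose tests have order at most $r$, one can construct a network $\mathcal N$ with the following properties. If the problem is solvable, then $\widehat{\mathcal C}(\mathcal N,f,r)=C_{\min}$. If $\widehat{\mathcal C}_{\rm w}(\mathcal N,f,r)=C_{\min}$, then the problem is weakly solvable.*

**Theorem 3.** *From a decoding problem $\mathcal P$, one can construct a rank problem $\mathcal R$ whose tests have order at most $r_p$, with the following properties. If $\mathcal P$ is solvable, then $\mathcal R$ is solvable. If $\mathcal R$ is weakly solvable, then $\mathcal P$ is weakly solvable.*

**Theorem 4.** *From $h$ as in Theorem 1, one can construct a decoding problem that is solvable if $h\in\overline{\Gamma_d^*}$, and is not weakly solvable otherwise.*

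*Proof of Theorem 1.* Apply Theorems 4, 3 and 2 in turn. Their assertions on solvability give 1) $\Rightarrow$ 2), and their assertions on weak solvability give 3) $\Rightarrow$ 1). Finally, 2) $\Rightarrow$ 3) follows from (2). ∎

Theorems 2 and 3 alone embed every decoding problem in the secure computation of a sum. Together with Fact 3, we obtain the following consequences.

**Corollary 5.** *Fix $\mathbb F_q$ and $r\ge r_p$. No algorithm decides, given $\mathcal N$, whether $\widehat{\mathcal C}(\mathcal N,f,r)=C_{\min}$. The same holds for $\widehat{\mathcal C}_{\rm w}$.*

*Proof.* Among the integer-valued functions excluded from Theorem 1, only the zero function is almost entropic. So such an algorithm would contradict Fact 3. ∎

**Corollary 6.** *Fix $\mathbb F_q$ and $r\ge r_p$. Let an algorithm assign a rational number $B(\mathcal N)$ to each network. Then $B(\mathcal N)\ne\widehat{\mathcal C}(\mathcal N,f,r)$ for infinitely many networks. If, moreover, $\widehat{\mathcal C}(\mathcal N,f,r)\le B(\mathcal N)\le C_{\min}$ for all $\mathcal N$, then it is undecidable whether the bound $B$ is tight for a given network.*

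*Proof.* If there were only finitely many exceptions, we could store the answers for them and otherwise compare $B(\mathcal N)$ with $C_{\min}$, contradicting Corollary 5. For the second claim, the capacity equals $C_{\min}$ if and only if $B(\mathcal N)=C_{\min}$ and $B$ is tight for $\mathcal N$. ∎

In particular, it is undecidable whether the upper bound of [1, Theorem 1] is tight. The first claim also excludes every capacity formula that optimizes a computable rational quantity over a computable finite family of cuts, partitions or linear programs.

## IV. From Rank Problems to Secure Networks

In this section we prove Theorem 2. Let $L=|J|$ be the number of readers, so that $L\ge2$.

### A. Network Construction

Besides $\rho$, the network has the following non-source nodes.

- For each input or gate $y$, there are nodes $y^-$ and $y^+$, with $c_y$ edges from $y^-$ to $y^+$. There are $c_y$ edges from $y^+$ to $u^-$ for each gate $u$ with $y\in\mathrm{Arg}(u)$.
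- For each reader $j$, there is a node $t_j$ with one edge to $\rho$. It receives $c_y$ edges from $y^+$ for each $y\in D_j$.
- For each test $\tau=(R,C,\Phi)$ and each $j\in R$, there is a *mixing node* $\eta_{\tau,j}$ with one edge to $t_j$. This edge is called *exposed*.
- For each probe (defined below), there is a *relay* with $L-1$ edges to $\rho$.

All the edges above, except the exposed ones, are called *plain*. The node $v^-$ is the *port* of the input $v$, and $t_j$ is the *port* of the reader $j$. Each port has exactly one output edge.

Let $\beta$ be $L$ plus the number of plain edges. A *bundle* consists of $(r+1)\beta$ parallel edges. The source nodes are as follows.

- Each port has two *probes*. A probe has one bundle to its port and one to its own relay.
- Each test $\tau=(R,C,\Phi)$ has a *test source* $\sigma_{\tau,v}$ for each $v\in C$. It has a bundle to $v^-$ and one further bundle for each $j\in J$. The latter goes to $\eta_{\tau,j}$ if $j\in R$ and $\Phi_{jv}=1$, and to $t_j$ otherwise.
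- The *key source* $\sigma_0$ has a bundle to every non-source node except the mixing nodes.

Each source node has $L$ edge-disjoint paths to $\rho$. A probe is separated from $\rho$ by the $L$ output edges of its port and its relay. Hence $C_{\min}=L$.

### B. Code Construction

Take an $(N,n)$ realization and matrices that solve the rank problem. Since $j(v)$ occurs in no test, we may assume that $G_{j(v)}x=x_v$. Let $\ell=LN$, and split each message into blocks $M^j\in\mathbb F_q^N$, $j\in J$. Vectors of length $N$ are padded with zeros when transmitted. We first describe the transmissions without protection.

- A probe of the reader $j$ sends $M^j$ to $t_j$, and its other blocks through its relay.
- A probe of the input $v$ sends $\xi=M^{j(v)}$ to $v^-$. Through its relay it sends $M^j-G_{jv}\xi$ for all $j\ne j(v)$.
- The test source $\sigma_{\tau,v}$ sends a uniform key $\xi\in\mathbb F_q^N$ to $v^-$. On its bundle for $j$ it sends $M^j-G_{jv}\xi$.
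- The key source sends its message to $\rho$.

The node $v^-$ lets $x_v$ be the sum of the vectors $\xi$ that it receives, and the gates are evaluated as in the realization. A mixing node forwards the sum of what it receives. The node $t_j$ computes $G_jx$ from its view, adds the vectors received from probes, test sources and mixing nodes, and sends the result to $\rho$.

We now add protection. For each plain edge, $\sigma_0$ sends an independent uniform vector in $\mathbb F_q^n$ to both ends, and they use it as a one-time pad on that edge. Each bundle then has to deliver at most $\beta$ vectors. Its source node splits each of them into $r+1$ additive shares, using fresh keys, and sends the shares on distinct edges.

**Verification of the Computability Condition:** For each $j$, the sink node adds the vector from $t_j$ and the blocks with index $j$ from the relays and from $\sigma_0$. A vector $\xi$ sent to $v^-$ contributes $G_{jv}\xi$ to $G_jx$. Together with the corresponding correction term, this gives the block $M^j$ of its sender. For a probe of $v$ and $j=j(v)$, the contribution is already $M^j$. So the result is the $j$th block of $\Sigma$.

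**Verification of the Source-Security Condition:** A wiretapper sees at most $r$ shares of any vector. These shares are uniform and independent of the messages, the keys $\xi$ and the pads. The vectors on the plain edges are uniform and independent of the messages and the keys $\xi$. It remains to consider the exposed edges. Those of a test $\tau$ carry
$$\sum_{v\in C}\Phi_{jv}M^j_{\sigma_{\tau,v}}-\sum_{v\in C}\Phi_{jv}G_{jv}\xi_{\tau,v},\qquad j\in R .$$
The test matrix is invertible, and different tests use independent keys. Hence the distribution of all exposed vectors does not depend on the messages.

The code is therefore admissible. Its rate $LN/n$ tends to $L$, which proves the first claim of Theorem 2.

### C. The Converse

Suppose that $\widehat{\mathcal C}_{\rm w}(\mathcal N,f,r)=L$. By a diagonal argument, there is a sequence of codes with $\ell\approx Ln$ that satisfies (1).

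For $e\in V\cup J$, let $y_e$ be the vector leaving the port of $e$. Write $y_V=(y_v)_{v\in V}$ and $y_J=(y_j)_{j\in J}$. Let $A_e$ and $A'_e$ be the messages of the first and second probes of $e$. Let $X_e$ be the message and key of the first probe, and let $X_{-e}$ collect those of all other source nodes.

**Step 1: Conditioning.** Let $U$ consist of $X_{\sigma_0}$ and the outputs of all relays. Given $X_{\sigma_0}$, the output of a relay is a function of its own probe. Thus, given $U=u$, the source nodes remain independent and the test sources keep their distribution.

Put $\epsilon(u)=H(\Sigma\mid y_J,U=u)$. The pair $(y_J,U)$ determines everything that $\rho$ receives, so $\epsilon(U)$ has expectation $o(n)$. A probe of $e$ influences $y_J$ only through $y_e$. Conditioning on all other source nodes shows that its message $A$ satisfies $H(A\mid U=u)\le n+\epsilon(u)$. On the other hand,
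$$H(A\mid U)\ge\ell-(L-1)n\approx n .$$
So $\epsilon(u)$ and the quantities $n+\epsilon(u)-H(A\mid U=u)$ are nonnegative and have expectation $o(n)$. Choose $u$ minimizing their sum, and condition on $U=u$ from now on. We have

$$H(\Sigma\mid y_J)\approx0,\qquad H(A_e)\approx H(A_e')\approx n, \tag{4}$$

and consequently

$$H(A_e\mid y_e,X_{-e})\approx0,\qquad H(y_e\mid X_{-e})\approx n. \tag{5}$$

**Step 2: A subspace for each port.** Given all source nodes except the two probes of $e$, the vector $y_J$ is a function of $y_e$. By (4), $H(A_e+A_e')\lesssim n$. Apply Fact 1 to obtain a subspace $T_e\subseteq\mathbb F_q^\ell$. The quantity
$$H(A_e+U_{T_e})=H(A_e\bmod T_e)+\dim T_e$$
is at least each of $H(A_e)$ and $\dim T_e$, and it exceeds their average by $o(n)$. Therefore

$$\dim T_e\approx n,\qquad H(A_e\bmod T_e)\approx0. \tag{6}$$

**Step 3: Each edge $y_j$ carries a linear function of $\Sigma$.** Because a test source exists, $\Sigma$ is uniform on $\mathbb F_q^\ell$. Since $H(y_J)\le Ln$, (3) and (4) give $H(y_J\mid\Sigma)\approx0$.

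Let $X'$ collect all source nodes except the first probes of the readers. Given $X'$, each $y_j$ is a function of $X_j$ alone. By (5),
$$H\Big(\sum_{j\in J}A_j\Big)=H(\Sigma\mid X')\gtrsim H(y_J\mid X')=\sum_{j\in J}H(y_j\mid X')\approx Ln. \tag{7}$$
Together with (6), this gives $\dim\sum_{j}T_j\approx Ln$. Let $\pi_j$ be the quotient map from $\mathbb F_q^\ell$ onto $Z_j\triangleq\mathbb F_q^\ell\big/\sum_{i\in J\setminus\{j\}}T_i$. Then

$$\dim Z_j\approx\dim\pi_jT_j\approx n,\qquad \pi_jT_i=0\ \text{ for } i\in J\setminus\{j\}. \tag{8}$$

Put $\bar A=\sum_{i\in J\setminus\{j\}}A_i$. By (4), (6) and (7), $H(\bar A\mid\pi_j\bar A)\gtrsim(L-1)n$. Also, $\bar A$ is independent of $(y_j,\Sigma-\bar A)$. Hence
$$(L-1)n\gtrsim H(\Sigma\mid y_j)\ge H(\pi_j\Sigma\mid y_j)+H(\Sigma\mid y_j,\pi_j\Sigma,\Sigma-\bar A)=H(\pi_j\Sigma\mid y_j)+H(\bar A\mid \pi_j\bar A),$$
where the first inequality follows from (4). We conclude that

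$$H(\pi_j\Sigma\mid y_j)\approx0. \tag{9}$$

**Step 4: The weak realization.** For $v\in V$, let $x_v$ be the image of $A_v$ under a linear projection onto $T_v$. Let $G_{jv}$ be the restriction of $\pi_j$ to $T_v$. By (6), $H(A_v-x_v)\approx0$. So the $x_v$ are independent and $H(x_v)\approx\dim T_v$.

Let $X^\circ$ collect all source nodes except the first probes of the inputs. Given $X^\circ$, each $y_v$ is a function of $X_v$ alone. Thus (5) holds for $e=v$ with $X^\circ$ in place of $X_{-v}$. By (3), we obtain $H(y_v\mid x_v,X^\circ)\approx0$.

For each gate $y$, take as its value the vector sent from $y^-$ to $y^+$. It is a function of the corresponding vectors for its arguments. Likewise, $y_j$ is a function of $X^\circ$ and the vectors for the members of $D_j$. Moreover, $\pi_j\Sigma-G_jx$ is the sum of a function of $X^\circ$ and a variable of entropy $o(n)$. With (9), we have
$$H(y\mid\mathrm{Arg}(y),X^\circ)\approx0,\qquad H(G_jx\mid D_j,X^\circ)\approx0,$$
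where each input $v$ now has the value $x_v$.

Conditioning on a value of $X^\circ$ does not change the distribution of $x$. A value that minimizes the sum of these conditional entropies therefore gives a weak realization with $H(G_jx\mid D_j)\approx0$ for all $j$.

**Step 5: The tests.** We return to the distribution in which only $U$ is fixed. Consider a test $\tau=(R,C,\Phi)$. Let $W$ be its set of exposed edges, so that $|W|\le r$, and let $Y_j$ be the vector leaving $\eta_{\tau,j}$. Write $X^\circ=(X^\tau,X'')$, where $X^\tau$ collects the test sources of $\tau$.

For $v\in C$, let $B_v$ be the message of $\sigma_{\tau,v}$, and put $P_v=(X_v,X_{\sigma_{\tau,v}})$. For $v\notin C$, put $P_v=X_v$. Each $y_v$ is a function of $(P_v,X'')$. So the $P_v$ are conditionally independent given $(X'',y_V)$.

Fix $j\in R$, and let
$$C_j=\{v\in C:\Phi_{jv}=1\},\qquad \Sigma_j=\pi_j\sum_{v\in C_j}(A_v+B_v).$$
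Both $y_j$ and $\pi_j\Sigma-\Sigma_j$ are functions of $X''$, $y_V$, $Y_j$ and $(P_v)_{v\notin C_j}$. By (9), these variables determine $\Sigma_j$ up to entropy $o(n)$. The pair $(\Sigma_j,Y_j)$ is a function of $(P_v)_{v\in C_j}$. By conditional independence, we can drop $(P_v)_{v\notin C_j}$ and obtain

$$H(\Sigma_j\mid X'',y_V,Y_j)\approx0. \tag{10}$$

Let $\Psi$ be the quotient map from $\bigoplus_{j\in R}Z_j$ onto the cokernel of the test matrix $(\Phi_{jv}G_{jv})$. Put
$$\Theta=\Psi\Big(\Big(\sum_{v\in C_j}\pi_jB_v\Big)_{j\in R}\Big).$$
The map $\Psi$ annihilates $(\sum_{v\in C_j}G_{jv}x_v)_{j\in R}$. So $\Psi((\Sigma_j)_{j\in R})-\Theta$ has entropy $o(n)$, and (10) gives $H(\Theta\mid X'',y_V,Y_W)\approx0$.

Next, $(\Theta,Y_W)$ is a function of $X^\tau$. By (5),
$$I(X^\tau;X'',y_V)=I(X^\tau;y_V\mid X'')\le|V|n-H(y_V\mid X^\circ)\approx0 .$$
Hence $H(\Theta\mid Y_W)\approx0$. The conditioning on $U$ has not changed the distribution of $X^\tau$, and $\Theta$ is a function of the messages. So (1) gives $I(\Theta;Y_W)\approx0$, and thus $H(\Theta)\approx0$.

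Finally, the $B_v$ are independent and uniform, and each $C_j$ is nonempty. By (8), the argument of $\Psi$ in $\Theta$ is uniform on a subspace containing $\bigoplus_{j\in R}\pi_jT_j$, which has codimension $o(n)$. So $H(\Theta)$ is, up to $o(n)$, the dimension of the cokernel. The test matrix therefore has rank $\approx|R|n$. This proves Theorem 2. ∎

## V. From Decoding Problems to Rank Problems

In this section we prove Theorem 3. The rank problem consists of the circuit of $\mathcal P$ and many copies of a gadget. Each gadget has demands of its own, and it has slots that monitor demands located elsewhere. We will show that the total failure of the demands monitored by a gadget is at most $k$ times the total failure of its own demands. Since each gadget demand is monitored $k+1$ times, all failures must vanish.

### A. Construction of the Rank Problem

Choose distinct $(p+1)$-subsets $I_0,\dots,I_{r_p-1}$ of $[m]$. Let $\Phi_{ss'}=1$ if $|I_s\cap I_{s'}|\in\{1,p+1\}$, and $\Phi_{ss'}=0$ otherwise. Over $\mathbb F_p$, we have
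$$\Phi_{ss'}=1-(|I_s\cap I_{s'}|-1)^{p-1},\qquad |I_s\cap I_{s'}|-1=\sum_{t\in[m]}\mathbf 1_{t\in I_s}\,(\mathbf 1_{t\in I_{s'}}-1).$$
The matrix with entries $|I_s\cap I_{s'}|-1$ thus has rank at most $m$. Its entrywise $(p-1)$th power has rank at most $m^{p-1}$. Hence

$$\Phi\text{ is a sum of at most } k \text{ matrices of rank one over }\mathbb F_p. \tag{11}$$

A *gadget* has the following parts.

- **Inputs:** $u=(u_s)_{0\le s<r_p}$ and $a=(a_0,\dots,a_p)$, where each $a_i=(a_{i,t})_{t\in[m]}$ consists of $m$ inputs.
- **Gates:** a gate $w$ of size $m$ with arguments $u$ and $a$; and, for $0\le i\le p$, a gate $w_i$ of size $m$ with arguments $a_{-i}=(a_{i'})_{i'\ne i}$.
- **Own demands:** $(\{w,w_i\}\cup u,\ a_{i,t})$ for all $i$ and $t$. We number these by the residues modulo $(p+1)m$.

Let $g_0$ be the maximum of $r_p$ and the number of demands of $\mathcal P$. Take $g_0$ disjoint gadgets, indexed by the integers modulo $g_0$, and one copy of the circuit of $\mathcal P$. We call these circuits *modules*.

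Each gadget $g$ has *slots* $s=0,\dots,r_p-1$. For $s\ge1$, slot $s$ *monitors* the own demand with number $s$ of gadget $g+s$. Slot $0$ monitors a demand of $\mathcal P$, chosen so that every demand of $\mathcal P$ is monitored at least once. Two properties are immediate.

- **(M1)** The slots of one gadget monitor demands in distinct modules, all different from that gadget.
- **(M2)** Each own demand of each gadget is monitored exactly $k+1$ times.

If slot $s$ monitors the demand $(D_s,b_s)$, we add a gate $e_s$ of size $1$ with arguments $D_s\cup\{u_s\}$, and put $E_s=\{e_s,b_s\}$. These gates come after all gates of the modules, so the result is a circuit.

Besides the readers $j(v)$, each gadget has the following readers and tests.

- **(T1)** For each $s$, one reader with view $\{e_s\}$. Its test has the single column $b_s$ and the matrix $(1)$.
- **(T2)** For each $s$, one reader with view $\{w\}\cup a\cup\bigcup_{s':\,\Phi_{ss'}=0}E_{s'}$. These $r_p$ readers form one test, with columns $u$ and matrix $\Phi$.
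- **(T3)** For each $i$, there are $m$ readers with view $\{w\}\cup E^{(i)}$, where $E^{(i)}=a_{-i}\cup\bigcup_sE_s$. They form one test, with columns $a_i$ and the all-one matrix.
- **(T4)** There are $(p+1)m$ readers with view $\{w_0,\dots,w_p\}$. They form one test, with columns $a$ and the all-one matrix.

This defines $\mathcal R$. Every test has order at most $r_p$. The demands are not part of $\mathcal R$; they serve only to define the gates $e_s$.

### B. Solvability

Take an $(N,n)$ realization solving $\mathcal P$, with $N$ large. By Bertrand's postulate, there is a prime $P>p+1$ with $q^N<P\le q^{N+1}\le q^n$. Fix an injection $\xi\mapsto\hat\xi$ from $\mathbb F_q^N$ into $\mathbb Z_P$. In each gadget, define vectors in $\mathbb Z_P^m$ by
$$\bar w=\Big(\sum_{s:\,t\in I_s}\hat u_s\Big)_{t\in[m]},\qquad w=\bar w+\sum_{i=0}^p\hat a_i,\qquad w_i=\sum_{i'\ne i}\hat a_{i'} .$$
These values fit the sizes of the gates. All own demands are satisfied, since $\hat a_i=w-\bar w-w_i$. Hence each $b_s$ is a function of $D_s$, and we can set $e_s=u_s+b_s$ in $\mathbb F_q^N$. In particular, $E_s$ determines $u_s$.

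The reader in (T1) computes $u_s+b_s$. The readers in (T3) know $u$ and $a_{-i}$, so they compute $a_i$. The readers in (T4) compute $a$ from $\hat a_i=p^{-1}\sum_{i'}w_{i'}-w_i$.

The reader $s$ in (T2) knows $a$, and hence $\bar w$. It forms
$$(p+1)\sum_{t\in I_s}\bar w_t-\sum_{t\in[m]}\bar w_t=(p+1)\sum_{s'}\big(|I_s\cap I_{s'}|-1\big)\hat u_{s'} .$$
The terms with $\Phi_{ss'}=0$ are known to this reader. The terms with $\Phi_{ss'}=1$ and $s'\ne s$ vanish. The remaining term is $p(p+1)\hat u_s$, so the reader computes $u_s$.

Every test matrix is now an identity matrix. Thus $\mathcal R$ is solvable.

### C. The Converse

Fix a weak solution of $\mathcal R$. For a set $V'$ of inputs, write $T_{V'}=\bigoplus_{v\in V'}T_v$. For a random variable $Y$ and a subspace $K\subseteq T$, define
$$\mu(Y;K)=H(Y\mid x\bmod K).$$
We say that $Y$ is *blind* to $K$ if $\mu(Y;K)\approx0$.

**Lemma 7.** *The following statements hold.*

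1. *For a linear map $F$ on $T$, $\mu(Fx;K)\approx\dim FK$. In particular, $H(Fx)\approx\operatorname{rank}F$.*
2. *$\mu(Y;K)$ is nondecreasing in $K$, and $\mu(Y;K_1+K_2)\lesssim\mu(Y;K_1)+\mu(Y;K_2)$.*
3. *$\mu(Y;K)\le H(Y\mid Y')+\mu(Y';K)$, and $\mu((Y,Y');K)\le\mu(Y;K)+\mu(Y';K)$.*
4. *A view $D$ that depends on no input in $V'$ is blind to $T_{V'}$. For every view $D$, $\mu(D;K)\lesssim\dim K$.*

*Proof.* Since $H(x)\approx\dim T$, we have $H(x\bmod K)\approx\dim T-\dim K$ for every $K$. Applying this to $K$ and to $K\cap\ker F$ gives 1).

For 2), monotonicity is clear. Let $\xi_1,\xi_2,\xi_0$ be $x$ modulo $K_1$, $K_2$ and $K_1+K_2$, respectively. The dimension formula gives $I(\xi_1;\xi_2\mid\xi_0)\approx0$. Also,
$$H(Y\mid\xi_0)-H(Y\mid\xi_1)=I(Y;\xi_1\mid\xi_0)\le I(\xi_2;\xi_1\mid\xi_0)+H(Y\mid\xi_2).$$

Statement 3) follows from the chain rule. For 4), induction along the gates shows that $D$ is determined, up to entropy $o(n)$, by the inputs on which it depends. Finally, $H(x\mid x\bmod K)\le\dim K$. ∎

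We use Lemma 7 freely below. Fix a gadget, and let $V_s$ be the set of inputs of the module monitored by its slot $s$. The next lemma turns the failure of a monitored demand into a subspace that the slot cannot see.

**Lemma 8.** *For each slot $s$, there is a subspace $K_s\subseteq T_{u_s}\oplus T_{V_s\setminus\{b_s\}}$ such that $\dim K_s\gtrsim H(b_s\mid D_s)$, the projection $K_s\to T_{u_s}$ is injective, and $E_s$ is blind to $K_s$.*

*Proof.* Let $F:T\to Z$ be the map of the reader in (T1). Its restriction to $T_{b_s}$ has rank $\approx n$. So $H(Fx)\approx n$, and (3) gives $H(e_s\mid Fx)\approx0$.

The gate $e_s$ depends only on inputs in $V_s\cup\{u_s\}$. Hence $F$ has rank $o(n)$ on the sum of the spaces of all other inputs. Let $\Lambda$ be the restriction of $F$ to $T_{V_s\setminus\{b_s\}}$. Since $I(u_s;b_s,D_s)\approx0$ and $H(Fx\mid D_s,u_s)\approx0$, we have
$$H(b_s\mid D_s)\approx H(b_s\mid D_s,u_s)\lesssim H(b_s\mid Fx,u_s)\lesssim\operatorname{rank}\Lambda .$$
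The last inequality holds because $Fx$, $u_s$ and the value of $\Lambda$ determine the image of $b_s$ under $F$ up to entropy $o(n)$, and $F$ has a kernel of dimension $o(n)$ on $T_{b_s}$.

Let $T'$ be a complement of $\ker\Lambda$ in $T_{V_s\setminus\{b_s\}}$, and put $K_s=(T_{u_s}\oplus T')\cap\ker F$. Then
$$\dim K_s\ge\dim T_{u_s}+\operatorname{rank}\Lambda-\dim Z\approx\operatorname{rank}\Lambda .$$
The projection to $T_{u_s}$ is injective because $F$ is injective on $T'$. Both $Fx$ and $b_s$ are blind to $K_s$, and hence so is $E_s$. ∎

Put $K=\sum_sK_s$. By (M1), the $K_s$ involve disjoint sets of inputs, so the sum is direct. For $s'\neq s$, the view $E_{s'}$ depends on none of the inputs involved in $K_s$. Therefore

$$a\text{ and all the }E_s\text{ are blind to }K,\qquad \dim K\gtrsim\sum_sH(b_s\mid D_s). \tag{12}$$

**Lemma 9.** $\dim K\lesssim k\,\mu(w;K)$.

*Proof.* Let $G_s$ be the map of the reader $s$ in (T2). Let $G'$ be the map on $K=\bigoplus_{s'}K_{s'}$ whose $(s,s')$ block $G'_{ss'}$ is the restriction of $G_s$ to $K_{s'}$. By (12), everything in the views of these readers except $w$ is blind to $K$. Hence
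$$\operatorname{rank}G'\approx\mu\big((G_sx)_s;K\big)\lesssim\mu(w;K).$$

By (11), the block matrix $(\Phi_{ss'}G'_{ss'})$ is a sum of at most $k$ matrices, each obtained from $G'$ by scaling block rows and block columns. So its rank is at most $k\operatorname{rank}G'$.

If $\Phi_{ss'}=1$, then by (M1) the view of the reader $s$ depends on no input in $V_{s'}$. So $G_s$ has rank $o(n)$ on $T_{V_{s'}}$. Consequently, $(\Phi_{ss'}G'_{ss'})$ differs by a map of rank $o(n)$ from the projection $K\to T_u$ followed by the test matrix of (T2). The projection is injective, and the test matrix has a kernel of dimension $o(n)$. Thus $(\Phi_{ss'}G'_{ss'})$ has rank $\approx\dim K$, and the lemma follows. ∎

The last lemma bounds $\mu(w;K)$ by the failure of the gadget's own demands. Let
$$\Delta=\sum_{i,t}H(a_{i,t}\mid w,w_i,u).$$

**Lemma 10.** $\mu(w;K)\lesssim\Delta$.

*Proof.* Let $F_i$ be the joint map of the $m$ readers in (T3) for $i$. Its target has dimension $\approx mn$, and $\dim F_iT_{a_i}\approx mn$. The view $E^{(i)}$ is blind to $K+T_{a_i}$. Hence
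$$H(F_ix\mid E^{(i)})\gtrsim mn,\qquad H(F_ix\mid w,E^{(i)})\approx0 .$$
Since $H(w)\lesssim mn$, (3) and Lemma 7 give

$$H(w\mid F_ix,E^{(i)})\approx0,\qquad \mu(w;T_{a_i})\gtrsim mn. \tag{13}$$

We first construct subspaces to which $w$ is blind. The subspace
$$K'=\{\xi\in K: F_i\xi\in F_iT_{a_i}\text{ for all }i\}$$
has codimension $o(n)$ in $K$. Choose linear maps $\alpha_i:K'\to T_{a_i}$ with $F_i\alpha_i\xi=F_i\xi$, and put $O_i=\{\xi-\alpha_i\xi:\xi\in K'\}$. Both $F_ix$ and $E^{(i)}$ are blind to $O_i$. By (13), $w$ is blind to each $O_i$, and hence to $\sum_iO_i$.

Define subspaces of $T_a$ by
$$Q=\Big\{\sum_{i=0}^p\alpha_i\xi:\xi\in K'\Big\},\qquad Q_i=\Big\{\sum_{i'\ne i}\alpha_{i'}\xi:\xi\in K'\Big\}.$$
We have $K'\subseteq O_0+\alpha_0K'$, and $\alpha_0K'$ is the projection of $Q$ to $T_{a_0}$. Therefore

$$\mu(w;K)\approx\mu(w;K')\lesssim\dim\alpha_0K'\le\dim Q. \tag{14}$$

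We now use the characteristic. There are exactly $p$ indices $i'\neq i$, and $p\xi=0$. Thus
$$\sum_{i'\ne i}\alpha_{i'}\xi=-\sum_{i'\ne i}(\xi-\alpha_{i'}\xi),$$
so $w$ is blind to $Q_i$. The inputs $u$ and $a_i$ are also blind to $Q_i$. Furthermore, $Q\subseteq Q_i+T_{a_i}$, and $w_i$ is blind to $T_{a_i}$. It follows that

$$\mu(w_i;Q)\lesssim\mu(w_i;Q_i)\lesssim H(w_i\mid w,u,a_i). \tag{15}$$

To bound the right-hand side, take any $i'\ne i$. By (13), $H(w\mid u,a_i)\ge\mu(w;T_{a_{i'}})\gtrsim mn$. By (3),
$$H(a_i\mid w,u)=H(a_i\mid u)+H(w\mid u,a_i)-H(w\mid u)\gtrsim mn .$$
Using (3) once more, together with $H(w_i)\lesssim mn$, we obtain

$$H(w_i\mid w,u,a_i)\lesssim H(a_i\mid w,w_i,u)\le\sum_{t}H(a_{i,t}\mid w,w_i,u). \tag{16}$$

Finally, let $F$ be the joint map of the readers in (T4). Its kernel on $T_a$ has dimension $o(n)$. By (15) and (16),
$$\dim Q\approx\mu(Fx;Q)\lesssim\sum_{i=0}^p\mu(w_i;Q)\lesssim\Delta .$$
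Together with (14), this proves the lemma. ∎

We can now complete the proof of Theorem 3. Write $\Delta_g$ for the quantity $\Delta$ of gadget $g$. By (12) and Lemmas 9 and 10, the demands monitored by gadget $g$ satisfy
$$\sum_sH(b_s\mid D_s)\lesssim k\,\Delta_g .$$
Summing over all gadgets and using (M2), we obtain
$$(k+1)\sum_g\Delta_g+\sum_{(D,b)\text{ in }\mathcal P}H(b\mid D)\ \lesssim\ k\sum_g\Delta_g .$$
All terms are nonnegative, so $H(b\mid D)\approx0$ for every demand of $\mathcal P$. The restriction of the weak realization to the circuit of $\mathcal P$ is therefore a weak solution of $\mathcal P$. ∎

## VI. Conclusion

We have shown that the secure computing capacity of the algebraic sum under source security admits no algorithmic characterization. For every finite field and every fixed $r\ge r_p$, deciding whether security costs any rate is at least as hard as recognizing almost entropic vectors, and is therefore undecidable. This holds both for zero error with perfect secrecy and for vanishing error with weak secrecy.

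Several questions are not settled here. Our networks have an unbounded number of source nodes, and we have not tried to minimize $r_p$. The theorem rules out exact determination of the capacity, but does not address whether it can be approximated to any given precision. It also makes no claim about the target-function security of [2].

## Appendix: Proof of Theorem 4

The construction is adapted from Chan and Grant [14]. We include the proof because we need zero-error solvability in one direction and only weak solvability in the other.

Put $h_0=h([d])$ and $h_i=h(\{i\})$. The inputs form a block $a$ of $h_0$ inputs and, for each $i\in[d]$, a block $k_i$ of $h_i$ inputs. For $i\in[d]$ and nonempty $A\subseteq[d]$, the gates are as follows.

| Gate | Size | Arguments |
|---|---|---|
| $u_i$ | $h_i$ | $a$ |
| $v_A$ | $h(A)$ | $u_A=(u_i)_{i\in A}$ |
| $\bar v_A$ | $h_0-h(A)$ | $a$ |
| $c_i$ | $h_i$ | $u_i$ and $k_i$ |

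Gates and blocks of size zero are regarded as constants and omitted. The demands, one for each input of the block concerned, are:

1. $a$ from $\{v_A,\bar v_A\}$;
2. $k_i$ from $\{c_i,v_A\}$, for $i\in A$;
3. $a$ from $\{c_i,\bar v_{\{i\}}\}\cup k_i$.

**Solvability.** Suppose that $h\in\overline{\Gamma_d^*}$, and take the groups of Fact 2. For a left coset of $G_{[d]}$, let $u_i$ be the coset of $G_i$ containing it. Let $v_A$ be the coset of $G_A$ containing it, which is a function of $u_A$. Let $\bar v_A$ be its index among the $[G_A:G_{[d]}]$ cosets contained in $v_A$. A gate of size $c$ among these takes at most $q^{c\nu+o(\nu)}$ values.

In particular, those of size zero are all constant on some set of $q^{h_0\nu-o(\nu)}$ cosets of $G_{[d]}$. Choose $N=\nu-o(\nu)$ so that the values of $a$ can be mapped injectively into this set. Choose $n=\nu+o(\nu)$, with $n>N$, so that the values of the other gates can be encoded in their alphabets. Let $c_i=u_i+k_i$ in $\mathbb F_q^{h_in}$, with $k_i$ padded by zeros.

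The pair $(v_A,\bar v_A)$ determines $a$, the coset $v_A$ determines $u_i$ for $i\in A$, and $u_i$ determines $v_{\{i\}}$. Hence all demands are met.

**Weak solvability.** Consider a weak solution. Demand 1 gives
$$H(u_A)\gtrsim H(v_A)\gtrsim H(a)-H(\bar v_A)\gtrsim h(A)n .$$

Demand 3 gives $H(c_i\mid k_i)\gtrsim h_in$. Since $H(u_i)\lesssim h_in$, (3) yields $H(u_i\mid c_i,k_i)\approx0$.

For $i\in A$, we have $H(k_i\mid v_A)\approx h_in$ and $H(c_i)\lesssim h_in$. So demand 2 and (3) yield $H(c_i\mid v_A,k_i)\approx0$. Combining these two conclusions gives $H(u_i\mid v_A,k_i)\approx0$. As $I(k_i;u_i,v_A)\approx0$, we obtain $H(u_i\mid v_A)\approx0$. Thus
$$H(u_A)\lesssim H(v_A)\lesssim h(A)n .$$

We have shown that $H(u_A)/n\to h(A)$ for every $A$. Since $\overline{\Gamma_d^*}$ is a closed cone, $h\in\overline{\Gamma_d^*}$. ∎
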